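# Radion Relaxation from Brane Preheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillating radion in a stabilized Randall-Sundrum model creates brane particles by parametric resonance. We include their back-reaction in the homogeneous mean field approximation and prove that it brings the radion to rest, apart possibly from a set of times of density zero. This holds for every amplitude at which the radion is bound and every nonzero mass of the brane scalar, even when two-body decay is forbidden. The radion stops away from its vacuum minimum, at a point tied to the equation of state of the particles. For the logarithmic Goldberger-Wise potential, more than 95% of the stored energy is converted into brane matter.

---

In the two-brane Randall-Sundrum model [1], the weak scale is set by the warp factor at the infrared brane. The Goldberger-Wise (GW) mechanism [2] fixes this factor by giving a potential to the radion, the field that measures the distance between the branes. Since every mass on the brane is proportional to the warp factor, a radion displaced in the early universe acts as a pump for brane fields.

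Collins, Holman and Martin [3] showed that a prescribed harmonic motion of the radion makes the occupation numbers of a brane scalar grow exponentially, as in inflationary preheating [4]. They neglected back-reaction, and anticipated that it would damp the oscillation and leave the radion at its minimum.

Whether this happens is a general problem in preheating. The mean field equations conserve energy and contain no friction, and back-reaction might shut off the resonance while the condensate is still oscillating. Relaxation in the quartic $O(N)$ model has been found by numerical and multiple-scale methods [5] and studied through its integrability, which also explains persistent oscillations on a lattice [6]. Decay has been proved for a linearized semiclassical model [7], and dilaton-like couplings have been simulated over finite times [8]. For one-loop condensate dynamics, Herring, Cao and Boyanovsky [9] conjectured an approach to a stationary, dephased state fixed by force balance and energy conservation. We know of no proof of such a statement at large amplitude that does not rely on integrability.

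We give one here for the radion. Energy conservation forces the late-time motion to be reflectionless, that is, to create no particles. Such a motion has a rigid analytic structure in complex time, which the logarithm or anomalous power in the GW potential cannot accommodate unless the radion is static.

We use the radion $F$ and the scales $\Lambda\equiv\Lambda_W$ and $m\equiv m_\Phi>0$ of Ref. [3]. In terms of the warp factor $a=e^{-F/2\Lambda}$, a homogeneous radion and a brane scalar are described by

$$
\mathcal L=2\Lambda^2\dot a^2-V(a)+\tfrac12a^2\big[\dot\Phi^2-(\nabla\Phi)^2\big]-\tfrac12m^2a^4\Phi^2 . \tag{1}
$$

The kinetic term is normalized so that $F$ is canonical at $F=0$. The potential of Ref. [3] is the expansion through fourth order in $x=F/\Lambda$ of

$$
U_0=\tfrac14m_F^2\Lambda^2\big[1-a^4+4a^4\ln a\big]=\tfrac14m_F^2\Lambda^2\big[1-(1+2x)e^{-2x}\big]. \tag{2}
$$

More generally, we let $V$ be any polynomial in $a$ and $\ell$ that depends on $\ell$, where either $\ell=\ln a$, or $\ell=a^\epsilon$ with $\epsilon$ irrational. This covers Eq. (2) and the GW form $a^4(v_1-v_0a^\epsilon)^2$, with arbitrary polynomial counterterms.

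As in Ref. [3], we neglect radion fluctuations and cosmic expansion. Working in TeV units, we regulate the effective theory by integrating over momenta with

$$
d\mu=\frac{k^2r(k)\,dk}{2\pi^2},\qquad C^{-1}\le(1+k)^\beta r(k)\le C,\qquad\beta>4 . \tag{3}
$$

An example is $r=(1+k^2/K^2)^{-3}$. Throughout, $C$ denotes constants independent of time and momentum.

With $\chi_k=a\Phi_k$, $\mathcal H=\dot a/a$ and $\omega_k^2(a)=k^2+m^2a^2$, the equations of motion are

$$
\ddot\chi_k+(k^2-q)\chi_k=0,\qquad q=\ddot a/a-m^2a^2, \tag{4}
$$

$$
4\Lambda^2\ddot a+V'(a)=\frac1a\int d\mu\,\Big[|\dot\chi_k-\mathcal H\chi_k|^2-(k^2+2m^2a^2)|\chi_k|^2\Big]. \tag{5}
$$

The radion starts from rest at $a_0$ with the scalar in its vacuum, so that $\chi_k=(2\omega_0)^{-1/2}$ and $\dot\chi_k=-i\omega_0\chi_k$, where $\omega_0=\omega_k(a_0)$. The conserved energy is

$$
E=2\Lambda^2\dot a^2+U(a)+\int\omega_kn_k\,d\mu,\qquad U=V+\tfrac12\int\omega_k\,d\mu . \tag{6}
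$$

Here $U$ is the vacuum effective potential, and the occupation number $n_k(t)\ge0$ is defined by $(2n_k+1)\omega_k=|\dot\chi_k-\mathcal H\chi_k|^2+\omega_k^2|\chi_k|^2$.

We assume that the radion is displaced, $U'(a_0)\neq0$. We also assume that it is bound, meaning that the component $I$ of $\{U\le E\}$ containing $a_0$ is a compact subset of $(0,\infty)$.

In the variables $\chi_k$ and $\dot\chi_k-\mathcal H\chi_k$, the equations are free oscillator equations plus terms that are locally Lipschitz in the energy norm. Since Eq. (6) bounds that norm, there is a unique solution for all $t\geq 0$. It has $a\in I$, bounded $\dot a$, $\ddot a$ and $q$, and

$$
\int e_k(t)\,d\mu\le C,\qquad e_k\equiv|\dot\chi_k|^2+(1+k^2)|\chi_k|^2 . \tag{7}
$$

Our result is the following. *There is a final spectrum $N_k$, positive for almost every $k$, with $\int\omega_kN_k\,d\mu<\infty$. Let $W(a)=U(a)+\int\omega_k(a)N_k\,d\mu$, and let $\mathcal A$ be the set of $a_*\in I$ such that, for some $n_c\ge0$,*

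$$
W'(a_*)+mn_c=0,\qquad W(a_*)+ma_*n_c=E . \tag{8}
$$

*Then $\mathcal A$ is finite and nonempty. As $t\to\infty$ outside a set of density zero,*

$$
\dot a\to0,\qquad \operatorname{dist}(a,\mathcal A)\to0,\qquad \int_{k>k_0}\omega_k\,|n_k(t)-N_k|\,d\mu\to0 \tag{9}
$$

*for every $k_0>0$.*

A set has density zero if its intersection with $[0,T]$ has length $o(T)$. The number $n_c$ allows for particles that accumulate at zero momentum. We will see that $\mathcal A$ is a single point for the potential (2).

The proof has four steps. We identify the late-time state of the modes, show that this state accounts for all the energy, continue it to complex time, and finally exclude any motion of the radion.

For the first step, regard Eq. (4) as a Schrödinger equation on $t>0$ with potential $q$ and energy $\lambda=k^2$. For $\operatorname{Im}\lambda>0$, let $\psi$ be the solution that is square integrable at $+\infty$, and let $M_+=\dot\psi(0)/\psi(0)$ be its Weyl function. Continue $\chi$ to these energies through its initial data, and define

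$$
b(t,\lambda)=\frac{\chi-i\dot\chi}{\chi+i\dot\chi},\qquad f(t,\lambda)=\frac{\psi+i\dot\psi}{\psi-i\dot\psi}. \tag{10}
$$

Every solution $y$ obeys $\partial_t\operatorname{Im}(\bar y\dot y)=-|y|^2\operatorname{Im}\lambda$. Both functions are therefore analytic in the upper half plane, with modulus less than one.

For a bounded potential, $0<\operatorname{Im}M_+(\lambda+i0)<\infty$ at almost every real $\lambda$ where the time average over $[0,T]$ of the squared norm of the transfer matrix has a finite lower limit [10]. By Eq. (7) and Fatou's lemma, this condition holds for almost every $\lambda>0$. Thus $|f|<1$ there.

At real energies, $b$ and $\bar f$ evolve by the same Möbius automorphisms of the unit disk. Their pseudohyperbolic distance $|\zeta|$ is therefore conserved, and we define $N_k$ by

$$
\zeta=\frac{b-\bar f}{1-bf},\qquad \frac1{1+N_k}=1-|\zeta|^2=\frac{(1-|b|^2)(1-|f|^2)}{|1-bf|^2}. \tag{11}
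$$

Evaluating this at $t=0$ gives

$$
1+2N_k=\frac{|M_+|^2+\omega_0^2}{2\omega_0\operatorname{Im}M_+}. \tag{12}
$$

If $N_k$ vanished on a set of positive measure, analyticity would give $M_+\equiv i\omega_0$. Since the Weyl function determines the potential, $q$ would equal $-m^2a_0^2$. This contradicts $4\Lambda^2\ddot a(0)=-U'(a_0)\ne0$, so $N_k>0$ almost everywhere.

Now take any sequence $t_j\to\infty$. After passing to a subsequence, $a(t_j+s)$ and its first derivative converge locally uniformly in $s$, and $q(t_j+s)$ converges weak-$*$ to a bounded potential $q_\infty(s)$ on the whole line. By the continuity of Weyl functions and the shrinking of Weyl disks [11], the functions $f_j=f(t_j,\cdot)$ and $b_j=b(t_j,\cdot)$ converge in the upper half plane. Their limits $f_\infty$ and $b_\infty$ are built from the solutions for $q_\infty$ that decay at $+\infty$ and $-\infty$, respectively. In particular, $b_\infty$ does not depend on the initial value of $b$.

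We will repeatedly use the fact that bounded, pointwise convergent analytic functions have weak-$*$ convergent boundary values. This applies to all products of powers of $b_j$ and $f_j$.

Fix $\delta>0$. Up to a null set, divide $\lambda>0$ into countably many sets, on each of which $\bar f(0,\lambda)$ is within pseudohyperbolic distance $\delta$ of a constant $c$. Let $b^c$ evolve like $b$, but from the initial value $c$. On the corresponding set, $|b^c_j-\bar f_j|\le2\delta$ for all $j$.

The weak limits of $b_j^c$ and $b_j^cf_j$ are $b_\infty$ and $b_\infty f_\infty$. Letting $\delta\to0$, we find that $b_\infty=\bar f_\infty$ and that $|f_j|^2$ tends weakly to $|f_\infty|^2$. Hence, on $\lambda>0$,

$$
b_\infty=\bar f_\infty\ \ \text{a.e.},\qquad f_j\to f_\infty\ \ \text{in }L^2_{\rm loc}. \tag{13}
$$

The first relation says that $q_\infty$ is reflectionless. This is Remling's theorem [11], and the partition argument follows Breimesser and Pearson [12].

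We next use Marchenko's representation, in the form proved in Ref. [13]. If a potential is reflectionless on $(0,\infty)$ and its spectrum lies in $[-\kappa^2,\infty)$, then its Weyl function at any base point $s$ is

$$
M(s,k)=ik+\int_{-\kappa}^{\kappa}\frac{d\sigma_s(u)}{u-ik},\qquad\sigma_s\ge0,\qquad\int d\sigma_s\le\kappa^2 . \tag{14}
$$

We may take any $\kappa^2>\sup|q|$. For real $k>0$ this gives $\operatorname{Im}M\ge k$, so $f_\infty$ and $b_\infty$ extend continuously to $\lambda>0$ with modulus less than one.

The state of a mode is its covariance matrix $\Gamma_k$, with entries $|\chi_k|^2$, $\operatorname{Re}\bar\chi_k\dot\chi_k$ and $|\dot\chi_k|^2$. The Wronskian condition and Eq. (11) give

$$
\begin{aligned}
\Gamma_{11}+\Gamma_{22}&=\frac{1+|b|^2}{1-|b|^2}=\frac{(1+2N)(1+|f|^2)+4(1+N)\operatorname{Re}f\zeta}{1-|f|^2},\\
\tfrac12(\Gamma_{11}-\Gamma_{22})-i\Gamma_{12}&=\frac{b}{1-|b|^2}=\frac{(1+2N)\bar f+(1+N)(\zeta+\bar f^2\bar\zeta)}{1-|f|^2}.
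\end{aligned} \tag{15}
$$

We must show that the terms containing $\zeta$ dephase. On a compact interval $J\subset(0,\infty)$, choose $\eta>0$ with $|f_\infty|\le1-2\eta$, and let $Z_j\subset J$ be the set where $|f_j-f_\infty|\le\eta$. By Eq. (13), the measure of $J\setminus Z_j$ tends to zero. On $Z_j$ the series $\zeta_j=(b_j-\bar f_j)\sum_n(b_jf_j)^n$ converges uniformly. Taking limits term by term with Eq. (13) shows that $\zeta_j1_{Z_j}\to0$ weakly.

On the remaining set we use a consequence of Eq. (11),

$$
\operatorname{tr}\Gamma_k(t_j)\le2(1+N_k)P_j,\qquad P_j=\operatorname{Re}\frac{1+b_jf_j}{1-b_jf_j}.
$$

The $P_j$ are positive harmonic functions converging to $P_\infty$, which is continuous up to $(0,\infty)$. Their boundary measures converge vaguely, so $\limsup\int_JP_j\,d\lambda\le\int_JP_\infty\,d\lambda$. The geometric series shows that $\int_{Z_j}P_j\,d\lambda$ already tends to the right-hand side. Therefore $\int_{J\setminus Z_j}P_j\,d\lambda\to0$.

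Let $\mathcal K_L=\{k:1/L\le k\le L,\ N_k\le L\}$, and let $\Gamma^\infty_k(s)$ be the covariance of the normalized solution for $q_\infty$ that has $b=\bar f_\infty$. We have shown that, for every bounded measurable $g$,

$$
\int_{\mathcal K_L}g\,\Gamma_k(t_j+s)\,d\mu\to\int_{\mathcal K_L}g\,(1+2N_k)\,\Gamma_k^\infty(s)\,d\mu . \tag{16}
$$

The argument was given for $s=0$, and it extends to all $s$ because the transfer matrices converge uniformly for bounded $k$. A normalized mode has $e_k\ge\sqrt{1+k^2}$, so Eqs. (7) and (16) imply $\int\omega_kN_k\,d\mu<\infty$.

The second step is to show that no energy is hidden in ever narrower resonance lines or at ever higher momenta. Let $\phi_1,\phi_2$ solve Eq. (4) with initial data $(1,0)$ and $(0,1)$. For $g\in L^2(0,T)$, the transform $\hat g(k)=\int_0^Tg\,\phi_i\,dt$ is even, entire of exponential type at most $T$, and bounded on the real axis. Keeping only the positive, absolutely continuous spectrum in Parseval's identity gives

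$$
\int_0^\infty|\hat g|^2\nu_i\,dk\le\|g\|^2,\qquad\nu_2=\frac{2k}\pi\operatorname{Im}M_+,\qquad\nu_1=\frac{\nu_2}{|M_+|^2}.
$$

Extend $\nu_i$ evenly, and let $h\in L^2(\mathbb R)$ be entire of type $d$. By the Paley-Wiener theorem, $h\hat g$ equals its convolution with $\sin(T'k)/\pi k$, where $T'=T+d$. Apply the Cauchy-Schwarz inequality with weight $\nu_i$ to this convolution, and then choose $g=\phi_i(\cdot,k)$. The result is

$$
|h(k)|^2\int_0^T\phi_i^2\,dt\le\frac{2T'}\pi\Big(\mathcal F_{T'}*\frac{|h|^2}{\nu_i}\Big)(k),\qquad\mathcal F_T(k)=\frac{\sin^2Tk}{\pi Tk^2}. \tag{17}
$$

Here $\mathcal F_T$ is the Fejér kernel, which plays a similar role in the theory of Christoffel functions [14].

Fix an integer $d>\beta$, and set

$$
h_n(k)=n^{-(\beta+1)/2}\,k^2\Big[\frac{\sin(k-n)}{k-n}\Big]^d,\qquad H=\sum_{n\ge1}|h_n|^2 .
$$

Then $H\le Ck^4(1+|k|)^{-\beta-1}$ on the real line, with a matching lower bound for $k>0$. Sum Eq. (17) over $h=h_n$ for $\phi_1$, and over $h=(k+i)h_n$ for $\phi_2$. The function convolved on the right becomes

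$$
G=\frac H{\nu_1}+\frac{(1+k^2)H}{\nu_2}\le C\,|k|^3(1+|k|)^{-\beta}(1+2N_{|k|}),
$$

where we used Eq. (12). It is integrable by the first step, so $\mathcal F_{T'}*G\to G$ in $L^1$.

Since $|\chi_k|^2=\phi_1^2/2\omega_0+\omega_0\phi_2^2/2$, the summed left-hand side controls the time integral of $(1+k^2)|\chi_k|^2\,d\mu/dk$ for $k\ge k_0>0$. It also controls that of $|\dot\chi_k|^2\,d\mu/dk$, because $|\dot\chi_k|^2=\partial_t\operatorname{Re}(\bar\chi_k\dot\chi_k)+(k^2-q)|\chi_k|^2$ and Eq. (7) bounds the integrated boundary terms. Thus, for every measurable $B\subset[k_0,\infty)$,

$$
\limsup_{T\to\infty}\frac1T\int_0^T\!dt\int_Be_k\,d\mu\le C(k_0)\int_BG\,dk . \tag{18}
$$

Let $\mathcal D$ be any set of times of upper density $\delta>0$, and put $B_n=[1/n,\infty)\setminus\mathcal K_{L_n}$. By Eq. (18) and Chebyshev's inequality, we can choose $L_n\uparrow\infty$ so that the times at which $\int_{B_n}e_k\,d\mu>1/n$ have upper density below $2^{-n-1}\delta$. There is then a sequence $t_j\to\infty$ in $\mathcal D$ with

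$$
\int_{B_n}e_k(t_j)\,d\mu\le1/n\qquad\text{for all }n\le j. \tag{19}
$$

Since $|\dot e_k|\le Ce_k$, the same bound holds at $t_j+s$ up to a factor $e^{C|s|}$.

Pass to a subsequence as in the first step, along which $\int_{k<1/n}\Gamma_k(t_j)\,d\mu$ also converges for each $n$. These limits decrease with $n$ to a nonnegative matrix. Let $\Sigma(s)$ be its evolution under the $k=0$ equation for $q_\infty$. By Eqs. (16) and (19), the three moments

$$
S_0=\int|\chi_k|^2d\mu,\qquad S_1=\int\operatorname{Re}\bar\chi_k\dot\chi_k\,d\mu,\qquad S_2=\int\big(|\dot\chi_k|^2+k^2|\chi_k|^2\big)d\mu
$$

converge at $t_j+s$ to the corresponding moments of

$$
(1+2N_k)\,\Gamma^\infty_k(s)\,d\mu+\Sigma(s)\,\delta(k)\,dk . \tag{20}
$$

In the next two steps, $a,q,\phi_i,S_i$ denote the limiting functions of $s$. They obey Eqs. (4) and (5), and energy conservation reads

$$
V(a)=E-2\Lambda^2\dot a^2-\tfrac12S_2+\mathcal HS_1-\tfrac12(\mathcal H^2+m^2a^2)S_0 . \tag{21}
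$$

The third step is to show that *$q$ and the $S_i$ are meromorphic in the whole complex $s$ plane, and $q$ is either constant or has a double pole.* The underlying construction is the tau function of Segal and Wilson [15], which Kotani applied to reflectionless potentials [16]. We give it here because we need bounds that are uniform in $k$.

Write $M=M(0,k)$. By Eq. (14), for real $s$ and $|k|>\kappa$,

$$
\psi(s,k)\equiv\phi_1+M\phi_2=\exp\int_0^sM(s',k)\,ds'=e^{iks}\Big(1+\frac{u_1(s)}k+\cdots\Big). \tag{22}
$$

Substitution into Eq. (4) gives $q=2i\dot u_1$.

Work in $L^2$ of the circle $|k|=R=2\kappa+1$. Let $\Pi$ project onto the space $H_+$ of nonnegative powers of $k$, and for $h\in H_+$ define

$$
Dh=\frac{h(k)-h(-k)}{2ik},\qquad\Psi h=h+(M-ik)Dh,\qquad A(s)=e^{iks}\,\Pi\,e^{-iks}\,\Psi .
$$

For $h=\phi_1+ik\phi_2$ we have $\Psi h=\psi$, so Eq. (22) says that $A(s)h=e^{iks}$.

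The operator $A(0)$ is invertible, since $\|(M-ik)D\|\le\kappa^2/[R(R-\kappa)]<1$. Moreover,

$$
A(s)-A(0)=e^{iks}\,\Pi\,e^{-iks}(1-\Pi)(M-ik)D .
$$

Truncating the Laurent series of $M-ik$ after $n$ terms gives an operator of rank at most $n$, with an error of norm at most $Ce^{2R|s|}2^{-n}$. This bounds the singular values for all complex $s$. Consequently $\tau(s)=\det[A(s)A(0)^{-1}]$ and $\tau A^{-1}$ are entire, and

$$
|\tau(s)|\le\prod_{n\ge0}\big(1+Ce^{2R|s|}2^{-n}\big)\le e^{C(1+|s|^2)}.
$$

The derivative of $A$ has rank one: $\dot Ah=-ie^{iks}[e^{-iks}\Psi h]_{-1}$, where the bracket denotes the coefficient of $1/k$. Thus $\dot\tau/\tau=\operatorname{tr}\dot AA^{-1}=-iu_1$, and

$$
q=-2\,\partial_s^2\ln\tau . \tag{23}
$$

Each zero of $\tau$ is a double pole of $q$. If there are no zeros, Hadamard's theorem makes $\ln\tau$ a polynomial of degree at most two, and $q$ is constant.

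The formula $\psi=\Psi A^{-1}e^{iks}$ also shows that $\tau e^{-iks}\psi$ is entire in $s$ and contains no positive powers of $k$. It is therefore bounded on $|k|\ge2R$, locally uniformly in $s$. For real $k$, the entries of $\Gamma_k^\infty$ are bilinear in $\psi(s,k)$, $\psi(s,-k)$ and their time derivatives, divided by $2\operatorname{Im}M\ge2k$. For $k\ge2R$, the integrands of $\tau^4S_i$ are thus entire in $s$ and locally bounded by $Ck(1+2N_k)$, which is integrable against $d\mu$.

For smaller $k$, express $\phi_1,\phi_2$ through $\psi(s,\pm k)$ on the circle $|k|=3R$ and apply Cauchy's formula in $k$. This shows that $\tau\phi_i$ is entire in $s$, with local bounds uniform in $|k|\le2R$. Since the measure (20) is finite on this range at $s=0$, its contribution to $\tau^4S_i$ is also entire. Hence the $S_i$ are meromorphic.

The fourth step is to show that $a(s)$ is constant. Suppose that it is not. It is real analytic, because $\ddot a=qa+m^2a^3$. Let $\mathbb M$ be the field of functions meromorphic in the whole plane. Since $V$ depends on $\ell$, Eq. (21) makes $\ell$ algebraic over $\mathbb M(a,\dot a)$. On the other hand, for the logarithm and the power respectively,

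$$
\dot\ell=\dot a/a\qquad\text{or}\qquad\dot\ell=\epsilon\,\ell\,\dot a/a . \tag{24}
$$

We compare these two facts using Puiseux series, whose exponents are rational, in the spirit of the Painlevé test. There are three cases.

(i) Suppose that $a$ and $v=\dot a$ are algebraically independent over $\mathbb M$. Expand $\ell=c\,a^\gamma+\cdots$ about $a=0$, with $c\ne0$ and coefficients algebraic over $\mathbb M(v)$. The time derivative acts as $\partial_s+v\,\partial_a+(qa+m^2a^3)\,\partial_v$, and only the middle term lowers the power of $a$. Therefore

$$
\dot\ell=\frac{\dot a}a\big[\gamma c\,a^\gamma+\text{terms subleading to }a^\gamma\big]. \tag{25}
$$

The bracket cannot equal $\epsilon\ell$, because $\gamma$ is rational. Nor can it equal $1$: for $\gamma\neq0$ its leading power is not $a^0$, and for $\gamma=0$ it has no $a^0$ term. This contradicts Eq. (24).

(ii) Suppose that $a$ is transcendental over $\mathbb M$ and $v=\dot a$ is algebraic over $\mathbb M(a)$. Expand $v$ and $\ell$ about $a=\infty$, with coefficients algebraic over $\mathbb M$. The time derivative is now $\partial_s+v\,\partial_a$, and

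$$
\partial_sv+v\,\partial_av=qa+m^2a^3 .
$$

Since $m\ne0$, the leading power of $a$ in $v$ must exceed one. Then $\partial_s\ell$ is subleading to $(v/a)\ell$. Equation (25) holds again and gives the same contradiction.

(iii) Suppose that $a$ is algebraic over $\mathbb M$. Then so are $\dot a$ and $\ell$, and their continuations have Puiseux expansions about every complex point $s_0$. Write $a=c\,(s-s_0)^\gamma+\cdots$ with $c\neq0$. If $\gamma\ne0$, Eq. (24) would give $\ell$ a logarithm or the irrational exponent $\epsilon\gamma$. Hence $\gamma=0$, and $q=\ddot a/a-m^2a^2$ is less singular than $(s-s_0)^{-2}$.

By the third step, $q$ is then constant. A solution of $\ddot a=a(q+m^2a^2)$ that stays in $I$ for all real $s$ must satisfy

$$
q+m^2(\sup a)^2\le0\le q+m^2(\inf a)^2 .
$$

This forces $a$ to be constant, which is the last contradiction.

The limit is therefore a constant $a_*$, with $q=-m^2a_*^2$ and $\Gamma^\infty_k=\operatorname{diag}(1/2\omega_k,\ \omega_k/2)$. The zero-momentum term has the form $\Sigma_{11}=n_c/(ma_*)+c\cos(2ma_*s+\theta)$ with $n_c\ge0$. It contributes $ma_*n_c$ to the energy and $-mn_c-3m^2a_*c\cos(2ma_*s+\theta)$ to the right-hand side of Eq. (5). All other terms in that equation are constant, so $c=0$. Equations (5) and (21) now reduce to Eq. (8).

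The occupation numbers converge along the same sequence. On $\mathcal K_L$ we have $n_k(t_j)\to N_k$ in measure, by Eq. (11), because $\dot a(t_j)\to0$ and $\bar f_j$ tends to the vacuum value of $b$ at $a_*$. The bounds on $Z_j$ and its complement, together with Eq. (19), strengthen this to the convergence in Eq. (9).

Every set of times of positive upper density thus contains a sequence along which Eq. (9) holds. The times at which one of its three quantities exceeds a given tolerance must then have density zero. A diagonal argument over the tolerance and over $k_0=1/n$ gives a single exceptional set.

It remains to check that $\mathcal A$ is finite. Its points solve $W-aW'=E$, and $W$ is real analytic on $a>0$, so infinitely many solutions in $I$ would imply $W''\equiv0$. Then $V''=-m^2\int(N_k+\frac12)k^2\omega_k^{-3}\,d\mu$ would be nonzero, $O(a^{-1})$ at small $a$ and $O(a^{-2})$ at large $a$. No finite sum of terms $a^\gamma\ln^na$ has all these properties. This completes the proof.

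The exceptional times disappear under two further conditions. Suppose first that $\int_0^1kN_k\,dk<\infty$. We may then replace $h_n$ by $nh_n/k$, which makes Eq. (18) valid with $k_0=0$. This yields a limit point $a_*$ with $n_c=0$, so that $W'(a_*)=0$ and $W(a_*)=E$.

If also $U''(a_*)\ge0$, then $a_*$ is a strict local minimum of $W$. By Eq. (16), every limit point of $(a,\dot a)$ obeys $2\Lambda^2\dot a^2+W(a)\le E$. The limit set is connected and $(a_*,0)$ is isolated in this region, so $a(t)\to a_*$ and $\dot a(t)\to0$ without exception.

We now turn to the consequences for the brane. The final matter has energy density $\rho=\int\omega_kN_k\,d\mu+ma_*n_c$ and pressure $p=\int k^2N_k\,d\mu/3\omega_k$. Equation (8) gives $\rho=U(a_0)-U(a_*)$ and an exact relation for $w=p/\rho$,

$$
1-3w=\frac{-a_*U'(a_*)}{U(a_0)-U(a_*)}. \tag{26}
$$

Since $N_k>0$ and $m>0$, we have $0<w<1/3$, and hence

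$$
0<-a_*U'(a_*)<U(a_0)-U(a_*). \tag{27}
$$

The first inequality corrects the expectation of Ref. [3]. The radion does not return to its vacuum minimum, because the particles it has created push the branes apart. The second limits this displacement without any knowledge of the spectrum.

Take $U=U_0$, for which every initial value $F_0=F(0)/\Lambda>-1/2$ is bound. With $x_*=-2\ln a_*$, Eq. (27) implies

$$
0<8x_*e^{-2x_*}<(1+2x_*)e^{-2x_*},
$$

so that $0<x_*<1/6$. Both $U_0$ and $W$ are convex functions of $a$ for $x<2/3$. The function $W-aW'$ is strictly monotonic there, and *the resting point is unique.* The fraction of the stored energy that is converted satisfies

$$
\frac\rho{U_0(a_0)}>\frac{8x_*}{e^{2x_*}-1+6x_*}>\frac43\,e^{-1/3}>0.955 . \tag{28}
$$

For the amplitude $F_0=0.5$ studied in Ref. [3], Eq. (27) gives $x_*<0.036$ and a fraction above $0.99$.

To realize this potential within our assumptions, take $r=(1+k^2/K^2)^{-3}$. The vacuum energy is then a polynomial in $a^2$, plus $m^4a^4\ln a/32\pi^2$, plus a remainder that is $O(K^{-2}\ln K)$ together with two derivatives on compact intervals. The first two pieces can be absorbed into $V$, which keeps its logarithm unless $m^4=32\pi^2m_F^2\Lambda^2$. For fixed $F_0$, uniqueness and the numerical bounds on the converted fraction therefore hold for all sufficiently large $K$.

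We have shown that back-reaction stops the radion at every bound amplitude, even when $m_F<2m$. The argument gives no rate, and relaxation below threshold may be very slow. It does not exclude $n_c>0$ in general, and it does not cover rational $\epsilon$ or a sharp momentum cutoff, since it uses the branch point of the potential and the continuum at all momenta. Cosmic expansion, radion fluctuations and scattering among the produced particles also lie outside Eqs. (4) and (5). Comparing their time scales with the relaxation time is the next step in deciding how much of this non-thermal state is present at the electroweak transition.
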